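\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{e}}
\newcommand{\DD}{\mathrm{D}^2\!:\!}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quasilinear SPDEs with rough coefficients]{Quasilinear parabolic SPDEs with rough coefficients: existence, uniqueness, non-uniqueness}
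\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong existence, pathwise uniqueness and $L^1$-contraction for uniformly parabolic quasilinear SPDEs with square integrable initial data. The diffusion matrix is only measurable, the flux is only continuous, and the noise satisfies the Yamada--Watanabe condition, which is optimal. If flux and noise depend measurably on $(t,x)$ and are $1/2$-H\"older in the unknown, the same holds provided the limit values of the diffusion matrix at each point are collinear. In dimension $d\geq3$, uniqueness can fail when this condition is violated at a single point.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 35K59, 35A02}
\keywords{Quasilinear SPDEs, measurable coefficients, pathwise uniqueness, Kato inequality, convex integration}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
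\begin{split}
\dif u+\diver(B(u))\,\dif t&=\diver(A(u)\nabla u)\,\dif t+\sigma(u)\,\dif W,\qquad x\in\T^d,\ t\in[0,T],\\
u(0)&=u_0.
\end{split}
\end{equation}
Here $W$ is a cylindrical Wiener process, $A:\R\to\R^{d\times d}$ is bounded and uniformly elliptic, and the coefficients $B$ and $\sigma$ may also depend on $(t,x)$. Section 2 gives the exact assumptions.

Such equations describe convection and diffusion under random forcing. Their coefficients are often not Lipschitz: conductivities jump at phase transitions, and the noise in population models scales like a square root. We ask how much regularity is needed for \eqref{eq} to have exactly one solution that is probabilistically strong and analytically weak.

Hofmanov\'a and Zhang \cite{HZ} obtained such a solution for $A,B\in C^1_b$, for Lipschitz $\sigma$ with additional bounds in Bessel potential spaces, and for $u_0\in C^{1+l}$ with moments of all orders. The kinetic theory \cite{DHV,GH,CPa} allows $A$ to degenerate. It takes $B$ differentiable, and $A^{1/2}$ and $\sigma$ H\"older continuous with exponents above $1/2$. Dareiotis, Gerencs\'er and Gess \cite{DGG} treat $B=0$ and scalar $A$ of porous medium type. They reach the exponent $1/2$ when $\sigma$ does not depend on $x$; otherwise they need a larger exponent and H\"older continuity in $x$. Recently Bechtel and Theewis \cite{BT} extended the uniqueness argument of \cite{HZ} to domains, gradient noise and coefficients measurable in $(t,x)$, under Lipschitz conditions in $u$.

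We prove the following, for $u_0\in L^2(\Omega;L^2)$ and $B,\sigma$ of linear growth.
\begin{itemize}
\item[(a)] Let $B$ and $\sigma$ depend on $u$ only, as in \cite{HZ}. Then \eqref{eq} is well posed for every \emph{measurable} $A$, every \emph{continuous} $B$ and every $\sigma$ satisfying the Yamada--Watanabe condition (Theorem \ref{main}). This condition on the modulus of continuity of $\sigma$ cannot be weakened (Proposition \ref{girsanov}).
\item[(b)] Let $B$ and $\sigma$ be measurable in $(t,x)$ and locally $1/2$-H\"older in $u$. Then \eqref{eq} is well posed if the limit values of $A$ at each point are collinear (Theorem \ref{main}). This covers every continuous $A$, every $A$ of bounded variation and every measurable scalar $A$.
\item[(c)] One would like to remove the condition on $A$ from (b). For $d\geq3$ this is impossible: uniqueness can fail for a matrix $A$ that is smooth except at one point and takes its values in a plane (Theorem \ref{counter}).
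\end{itemize}

The proof of (a) uses the doubling of variables of Kruzhkov \cite{Kr}, the completion of a square as in the deterministic theory of Chen and Perthame \cite{CPe}, and the functions of Yamada and Watanabe \cite{YW}. When the noise depends on $x$, the regularizations in $x$ and in $u$ compete with each other; see \cite[Section 1]{CPa}. For (b) we therefore do not double variables. We localize in the values of $u$ and write the equation for the difference of two solutions in Fokker--Planck form. All non-Lipschitz terms are then moved into a strongly damped auxiliary equation. Its solution is estimated by a variant of the two-operator argument of Brezis and Evans \cite{BE}. The example in (c) is built by convex integration \cite{Gr}, with disjoint tubes modelled on the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. Non-uniqueness for linear operators with measurable coefficients goes back to Nadirashvili \cite{N}.

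Several other works are related to ours. Martingale solutions for continuous $A$ are constructed in \cite{BV}, and a general variational theory covering quasilinear equations is given in \cite{RSZ}. H\"older continuous noise for pseudomonotone operators is studied in \cite{SZ}, and stochastic Fokker--Planck equations with a measurable scalar coefficient in \cite{RR}. We do not consider degenerate diffusion, boundaries, gradient noise or superlinear fluxes. We also leave open whether the condition on $A$ in (b) is needed when $d=2$, or when only $\sigma$ depends on $x$.

\section{Mathematical framework}

\subsection{Notations}

We write $\T^d=\R^d/\mathbb Z^d$, $H=L^2(\T^d)$, and $H^{\pm1}$ for the usual Sobolev spaces. The symbol $|\cdot|$ denotes the Euclidean, Frobenius or $\ell^2$ norm. For a matrix field $M$ we put $(\diver M)_i=\sum_j\partial_jM_{ij}$ and $\DD M=\sum_{i,j}\partial_i\partial_jM_{ij}$.

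The stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfies the usual conditions and carries a sequence $W=(\beta_k)$ of independent Brownian motions. For $\ell^2$-valued $g$ we write $g\,\dif W=\sum_kg_k\,\dif\beta_k$. We let $\LL^p$ and $\HH^1$ be the spaces of predictable elements of $L^p(\Omega\times(0,T)\times\T^d)$ and $L^2(\Omega\times(0,T);H^1)$. All equations are understood after testing with $C^\infty(\T^d)$.

We often use the chain rule for Sobolev functions: if $u\in H^1$, $h$ is bounded and Borel, and $\mathcal N\subset\R$ is a null set, then almost everywhere
\begin{equation}\label{chain}
\nabla\int_0^uh(\xi)\,\dif\xi=h(u)\nabla u,\qquad \mathbf 1_{\{u\in \mathcal N\}}\nabla u=0 .
\end{equation}

\subsection{Hypotheses}

The following is assumed throughout.
\begin{itemize}
\item[(H0)] The map $A:\R\to\R^{d\times d}$ is Borel and bounded, and $\delta|p|^2\leq A(\xi)p\cdot p\leq\Lambda|p|^2$ with $\delta>0$. The maps $B:[0,T]\times\T^d\times\R\to\R^d$ and $\sigma:[0,T]\times\T^d\times\R\to\ell^2$ are Borel, continuous in the last variable $\xi$, and $|B|+|\sigma|\leq C(1+|\xi|)$.
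\end{itemize}
We usually omit the arguments $(t,x)$. Put $\cA(\xi)=\int_0^\xi A$. By \eqref{chain}, $\diver(A(u)\nabla u)=\DD\cA(u)$, and this depends only on the symmetric part of $A$. From now on we therefore take $A$ symmetric.

For uniqueness we need \emph{one} of the next two conditions.
\begin{itemize}
\item[(H1)] $B$ and $\sigma$ do not depend on $(t,x)$. There is a continuous $\rho:(0,1]\to(0,\infty)$ with $\int_0^1\dif r/\rho(r)=\infty$ such that
\begin{equation}\label{yw}
|\sigma(\xi)-\sigma(\zeta)|^2\leq\rho(|\xi-\zeta|),\qquad 0<|\xi-\zeta|\leq1.
\end{equation}
\item[(H2)] For every $R$ there is $C_R$ such that, for all $(t,x)$,
\[
|B(t,x,\xi)-B(t,x,\zeta)|+|\sigma(t,x,\xi)-\sigma(t,x,\zeta)|\leq C_R|\xi-\zeta|^{1/2},\qquad|\xi|,|\zeta|\leq R.
\]
For every $\xi\in\R$, the limit points of $A(\zeta)$ as $\zeta\to\xi$, $\zeta\neq\xi$, lie on one affine line in $\R^{d\times d}$, which may depend on $\xi$.
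\end{itemize}
The hypotheses of \cite{HZ} imply each of (H1) and (H2). The condition on $A$ in (H2) holds whenever $A$ has one-sided limits everywhere. It also holds if $A=A_0+\alpha A_1$, with $A_0,A_1$ continuous and $\alpha$ a bounded measurable scalar function. In particular it always holds for $d=1$.

We use the same notion of solution as \cite{HZ}.

\begin{definition}
Let $u_0\in L^2(\Omega,\mathcal F_0;H)$. A solution of \eqref{eq} is a continuous adapted $H$-valued process $u\in\HH^1$ such that, for all $\psi\in C^\infty(\T^d)$ and $t\in[0,T]$, almost surely
\begin{equation}\label{weak}
\langle u(t),\psi\rangle=\langle u_0,\psi\rangle+\int_0^t\langle B(u)-A(u)\nabla u,\nabla\psi\rangle\,\dif s+\int_0^t\langle\sigma(u)\,\dif W,\psi\rangle .
\end{equation}
\end{definition}

\section{Existence and uniqueness}

Most of this section is spent on the inequality
\begin{equation}\label{contr}
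\E\|u(t)-v(t)\|_{L^1}\leq\E\|u_0-v_0\|_{L^1},\qquad t\in[0,T],
\end{equation}
for two solutions $u,v$. We need the It\^o formula of \cite[Proposition A.1]{DHV} with a source term that is only integrable.

\begin{lemma}\label{ito}
Let $y\in\HH^1$ be a continuous adapted $H$-valued process with $\dif y=(\diver G+f)\,\dif t+g\,\dif W$, where $G,g\in\LL^2$ and $f\in\LL^1$. If $\phi\in C^2(\R)$ and $\phi',\phi''$ are bounded, then
\[
\dif\phi(y)=\Big[\diver(\phi'(y)G)+\phi'(y)f+\phi''(y)\big(\tfrac12|g|^2-G\cdot\nabla y\big)\Big]\dif t+\phi'(y)g\,\dif W .
\]
\end{lemma}

\begin{proof}
Mollify the equation in $x$, apply the scalar It\^o formula at each point, and integrate against a test function. This gives the identity for the mollified quantities $y^\varepsilon,G^\varepsilon,f^\varepsilon,g^\varepsilon$. They converge in $\HH^1$, $\LL^2$, $\LL^1$, $\LL^2$ respectively, and $y^\varepsilon(t)\to y(t)$ in $H$. The factors $\phi'(y^\varepsilon)$ and $\phi''(y^\varepsilon)$ are bounded and converge in measure. Hence each term passes to the limit.
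\end{proof}

\begin{proposition}\label{hom}
Under {\rm(H1)}, any two solutions satisfy \eqref{contr}.
\end{proposition}

\begin{proof}
Since $\int_0^{1/n}\dif r/\rho=\infty$, there are even convex $\phi_n\in C^2(\R)$ with
\[
\phi_n(0)=0,\qquad\supp\phi_n''\subset\{0<|r|\leq\tfrac1n\},\qquad\int_\R\phi_n''=2,\qquad\phi_n''(r)\rho(|r|)\leq\tfrac1n .
\]
Then $\phi_n(r)\to|r|$ uniformly. Fix a smooth probability density $\kappa$ on $\T^d$. Each translate $v(\cdot+h)$ solves the same equation as $v$. Apply Lemma \ref{ito} to $u-v(\cdot+h)$, integrate against $\kappa(h)\,\dif h\,\dif x$, and put $y=x+h$. Writing $u=u(s,x)$, $v=v(s,y)$ and $\kappa=\kappa(y-x)$, we obtain
\begin{equation}\label{double}
\Big[\E\iint\kappa\,\phi_n(u-v)\,\dif x\,\dif y\Big]_{s=0}^{s=t}=I_A+I_B+I_\sigma,
\end{equation}
where
\begin{align*}
I_A&=-\E\int_0^t\!\!\iint\kappa\,\phi_n''(u-v)\,(\nabla u-\nabla v)\cdot(A(u)\nabla u-A(v)\nabla v),\\
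I_B&=\E\int_0^t\!\!\iint\kappa\,\phi_n''(u-v)\,(\nabla u-\nabla v)\cdot(B(u)-B(v)),\\
I_\sigma&=\tfrac12\,\E\int_0^t\!\!\iint\kappa\,\phi_n''(u-v)\,|\sigma(u)-\sigma(v)|^2\leq\frac T{2n}.
\end{align*}

Let $k$ be a locally bounded Borel function, and fix $y$ and $\zeta$. By \eqref{chain} and an integration by parts in $x$,
\begin{equation}\label{parts}
\Big|\int_{\T^d}\kappa(y-x)\,\phi_n''(u-\zeta)\,k(u)\,\partial_iu\,\dif x\Big|\leq\|\nabla\kappa\|_{L^1}\int_\R\phi_n''(\xi-\zeta)|k(\xi)|\,\dif\xi .
\end{equation}
For a function $h$ on $\R$ put $m_n^h(\zeta)=\int\phi_n''(\xi-\zeta)|h(\xi)-h(\zeta)|\,\dif\xi$. Use \eqref{parts} with $\zeta=v(s,y)$, and then with the roles of $u$ and $v$ exchanged. This gives
\[
|I_B|\leq C_\kappa\,\E\int_0^T\!\!\int_{\T^d}\big(m_n^B(v)+m_n^B(u)\big).
\]
We have $m_n^B(\zeta)\leq C(1+|\zeta|)$, and $m_n^B\to0$ pointwise because $B$ is continuous. So $I_B\to0$.

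Next let $S=A^{1/2}$ and $R(\xi,\zeta)=A(\xi)+A(\zeta)-2S(\xi)S(\zeta)$. Then $|R(\xi,\zeta)|\leq C|S(\xi)-S(\zeta)|$, and for $p,q\in\R^d$
\[
-(p-q)\cdot(A(\xi)p-A(\zeta)q)=-|S(\xi)p-S(\zeta)q|^2+p\cdot R(\xi,\zeta)q .
\]
We drop the square and use \eqref{parts} once, keeping the factor $\nabla v$:
\[
I_A\leq C_\kappa\,\E\int_0^T\!\!\int_{\T^d}m_n^S(v)\,|\nabla v| .
\]
The functions $m_n^S$ are uniformly bounded, and they tend to $0$ in $L^1_{\rm loc}(\R)$ by continuity of translations. Along a subsequence they tend to $0$ outside a null set $\mathcal N$. Since $\nabla v=0$ a.e.\ on $\{v\in \mathcal N\}$, we get $\limsup I_A\leq0$ along this subsequence.

Now let $n\to\infty$ in \eqref{double}, and afterwards let $\kappa$ tend to the Dirac mass at $0$.
\end{proof}

We turn to (H2). For symmetric matrices $P,Q$ between $\delta\mathrm I$ and $\Lambda\mathrm I$, let
\[
\cK(P,Q)=\big\{a=a^\top:\ \delta\mathrm I\leq a\leq\Lambda\mathrm I,\ \operatorname{dist}(a,[P,Q])\leq\varepsilon_0\big\},\qquad\varepsilon_0=\frac{\delta^2}{4\Lambda},
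\]
where $[P,Q]$ is the segment joining $P$ and $Q$. This set is compact and convex.

\begin{lemma}\label{linear}
Let $a$ be a predictable field with values in $\cK(P,Q)$, let $\lambda>0$, and let $z,F,G,g\in\LL^2$ satisfy
\[
\dif z=\big[\DD(az+F)-\diver G-\lambda z\big]\dif t+g\,\dif W,\qquad z(0)=0 .
\]
Then, with $C_0=C_0(\delta,\Lambda)$,
\[
\|z\|_{\LL^2}\leq C_0\|F\|_{\LL^2}+C_0\lambda^{-1/2}\big(\|G\|_{\LL^2}+\|g\|_{\LL^2}\big).
\]
\end{lemma}

\begin{proof}
All norms and inner products in this proof are those of $\LL^2$. Projecting onto the segment, write $a=\vartheta P+(1-\vartheta)Q+a'$ with $\vartheta\in[0,1]$ and $|a'|\leq\varepsilon_0$. Put $z_1=\vartheta z$, $z_2=(1-\vartheta)z$ and $F'=F+a'z$. For $k\in2\pi\mathbb Z^d$ let $p=Pk\cdot k$ and $q=Qk\cdot k$. The $k$-th Fourier coefficient of $z$ satisfies
\[
\dif\hat z=\big[-(p+\lambda)\hat z+(p-q)\hat z_2-\hat F'k\cdot k-ik\cdot\hat G\big]\dif t+\hat g\,\dif W .
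\]
Thus $z=\mathcal Tz_2+r$, where $\mathcal T$ acts on the $k$-th mode by convolution in time with $(p-q)e^{-(p+\lambda)t}\mathbf 1_{\{t>0\}}$, and $r$ collects the contributions of $F',G,g$. Young's inequality, the It\^o isometry and $p\geq\delta|k|^2$ give
\[
\|r\|\leq r_*:=\delta^{-1}\big(\|F\|+\varepsilon_0\|z\|\big)+(4\delta\lambda)^{-1/2}\|G\|+(2\lambda)^{-1/2}\|g\| .
\]
Since $q\geq\delta p/\Lambda$, the symbol of $\mathcal T$ satisfies
\[
\operatorname{Re}\frac{p-q}{i\tau+p+\lambda}\leq\frac{(p-q)^+}{p+\lambda}\leq1-\frac\delta\Lambda,\qquad\tau\in\R .
\]
Extend $z_2$ by zero outside $(0,T)$ and apply Plancherel's theorem in time. As $z_1z_2\geq0$, we find
\[
\|z_2\|^2\leq\langle z,z_2\rangle\leq(1-\delta/\Lambda)\|z_2\|^2+r_*\|z_2\| .
\]
So $\|z_2\|\leq\Lambda r_*/\delta$. Exchanging $P$ and $Q$ gives the same bound for $z_1$. Hence $\|z\|\leq2\Lambda r_*/\delta$, and the coefficient of $\|z\|$ on the right is $2\Lambda\varepsilon_0/\delta^2=1/2$.
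\end{proof}

The next result is a Kato inequality. The damping $\lambda$ in its proof is as large as $1/\varepsilon$, but it acts on a term of size $o(\varepsilon)$.

\begin{proposition}\label{kato}
Let $a$ be a predictable field with values in $\cK(P,Q)$. Let $w$ be a continuous adapted $H$-valued process with $w(0)\in L^2(\Omega;H)$ and $w,aw\in\HH^1$, such that
\[
\dif w=\big[\DD(aw)-\diver b+f\big]\dif t+g\,\dif W .
\]
Assume that $b,g$ are predictable with $|b|^2+|g|^2\leq K|w|$ for a constant $K>0$, and that $f\in\LL^1$ vanishes a.e.\ on $\{w=0\}$. Then for all $t\in[0,T]$
\[
\E\|w(t)\|_{L^1}\leq\E\|w(0)\|_{L^1}+\E\int_0^t\!\!\int_{\T^d}\sgn(w)f .
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. Put $b_0=b\mathbf 1_{\{|w|\leq\varepsilon\}}$ and $b_1=w^{-1}b\mathbf 1_{\{|w|>\varepsilon\}}$, so that $b=b_0+b_1w$. Split $g=g_0+g_1w$ in the same way. Then
\[
|b_1|,|g_1|\leq\sqrt{K/\varepsilon},\qquad\|b_0\|_{\LL^2},\|g_0\|_{\LL^2}\leq\sqrt{K\varepsilon\mu_\varepsilon},
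\]
where $\mu_\varepsilon$ is the measure of $\{0<|w|\leq\varepsilon\}$ in $\Omega\times(0,T)\times\T^d$. Note that $\mu_\varepsilon\to0$ as $\varepsilon\to0$.

Let $\bar a$ be a mollification of $a$ in $x$, so fine that $F=(a-\bar a)w$ satisfies $2C_0\|F\|_{\LL^2}\leq\varepsilon^2$. The field $\bar a$ takes values in $\cK(P,Q)$ and has bounded gradient, and $F\in\HH^1$. Put $\lambda=16C_0^2K/\varepsilon$ and consider
\[
\dif z=\big[\DD(\bar az+F)-\diver(b_0+b_1z)-\lambda z\big]\dif t+(g_0+g_1z)\,\dif W,\qquad z(0)=0 .
\]
This is a linear uniformly parabolic equation in divergence form with bounded coefficients. By \cite[Theorem 4.2.4]{PR} it has a solution $z\in\HH^1$ with continuous paths in $H$. Lemma \ref{linear} gives
\[
\|z\|_{\LL^2}\leq\tfrac12\varepsilon^2+\tfrac12\varepsilon\sqrt{\mu_\varepsilon}+\tfrac12\|z\|_{\LL^2},
\]
and therefore
\begin{equation}\label{small}
\lambda\|z\|_{\LL^2}\leq16C_0^2K\big(\varepsilon+\sqrt{\mu_\varepsilon}\big)\longrightarrow0\qquad\text{as }\varepsilon\to0 .
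\end{equation}

The difference $y=w-z$ solves
\[
\dif y=(\diver G+f+\lambda z)\,\dif t+g_1y\,\dif W,\qquad G=\bar a\nabla y+(\diver\bar a-b_1)y .
\]
By ellipticity, $\frac12|g_1y|^2-G\cdot\nabla y\leq C_\varepsilon y^2$. Apply Lemma \ref{ito} with $\phi(r)=(r^2+\eta^2)^{1/2}$. Since $0\leq r^2\phi''(r)\leq\eta$, the limit $\eta\to0$ yields
\[
\E\|y(t)\|_{L^1}\leq\E\|w(0)\|_{L^1}+\E\int_0^t\!\!\int_{\T^d}\sgn(y)f+\sqrt T\,\lambda\|z\|_{\LL^2}.
\]
By \eqref{small}, $z\to0$ almost everywhere along a sequence $\varepsilon\to0$. Then $\sgn(y)f\to\sgn(w)f$ a.e., because $f=0$ on $\{w=0\}$. Fatou's lemma and dominated convergence give the claim for almost every $t$. It extends to every $t$ by path continuity and Fatou's lemma.
\end{proof}

\begin{proposition}\label{inhom}
Under {\rm(H2)}, any two solutions satisfy \eqref{contr}.
\end{proposition}

\begin{proof}
For $0\leq\theta\in C_c^\infty(\R)$ put
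\[
w_\theta=\int_v^u\theta(\xi)\,\dif\xi,\qquad M_\theta=\int_v^u\theta(\xi)A(\xi)\,\dif\xi .
\]
Both belong to $\HH^1$. Apply Lemma \ref{ito} to $u$ and to $v$, with $\phi'=\theta$. Together with \eqref{chain} this gives
\[
\dif w_\theta=\big[\DD M_\theta-\diver b+f_\theta\big]\dif t+g\,\dif W,
\]
where
\[
b=\theta(u)B(u)-\theta(v)B(v),\qquad g=\theta(u)\sigma(u)-\theta(v)\sigma(v),\qquad f_\theta=\theta'(u)e_u-\theta'(v)e_v,
\]
and $e_u=\frac12|\sigma(u)|^2+(B(u)-A(u)\nabla u)\cdot\nabla u\in\LL^1$.

The function $f_\theta$ vanishes a.e.\ on $\{w_\theta=0\}$. Indeed, on $\{u=v\}$ we have $\nabla u=\nabla v$ a.e. If $u\neq v$ and $w_\theta=0$, then $\theta$ vanishes between $u$ and $v$, so $\theta'(u)=\theta'(v)=0$.

Next we check that $|b|^2+|g|^2\leq K|w_\theta|$, with $K$ depending on $\theta$. Let $I$ be a compact interval containing $\supp\theta$. Projecting $u$ and $v$ onto $I$ changes neither side, so it suffices to consider values $\xi<\zeta$ in $I$. Let $\theta_*=\min_{[\xi,\zeta]}\theta$. By (H0) and (H2),
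\[
|\theta(\zeta)\sigma(\zeta)-\theta(\xi)\sigma(\xi)|\leq C\int_\xi^\zeta|\theta'|+C\theta_*|\zeta-\xi|^{1/2}.
\]
Since $\theta\geq0$, we have $|\theta'|^2\leq2\|\theta''\|_\infty\theta$. Hence the square of each term on the right is at most $C\int_\xi^\zeta\theta$. The same argument applies to $B$.

By (H2) and compactness, each point of $\R$ lies in an open interval on which $A$ belongs a.e.\ to one set $\cK(P,Q)$. Suppose that $\theta$ is supported in such an interval. Put $a=M_\theta/w_\theta$ where $w_\theta\neq0$, and $a=P$ elsewhere. Then $M_\theta=aw_\theta$, and $a\in\cK(P,Q)$ by convexity. Moreover $\sgn(w_\theta)f_\theta=\sgn(u-v)f_\theta$ a.e. Proposition \ref{kato} now gives
\begin{equation}\label{local}
\E\|w_\theta(t)\|_{L^1}\leq\E\|w_\theta(0)\|_{L^1}+\E\int_0^t\!\!\int_{\T^d}\sgn(u-v)f_\theta .
\end{equation}
As $|w_\theta|=\sgn(u-v)w_\theta$, both sides are additive in $\theta$. By a partition of unity, \eqref{local} holds for every $0\leq\theta\in C_c^\infty(\R)$.

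Finally take $\theta=\theta_1(\cdot/R)$, where $0\leq\theta_1\leq1$ and $\theta_1=1$ near $0$. As $R\to\infty$ we have $\|f_\theta\|_{\LL^1}\leq C/R$ and $w_\theta\to u-v$, with $|w_\theta|\leq|u-v|$. This proves \eqref{contr}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume {\rm(H0)} and either {\rm(H1)} or {\rm(H2)}. For every $u_0\in L^2(\Omega,\mathcal F_0;H)$, equation \eqref{eq} has a unique solution, and
\begin{equation}\label{energy}
\E\sup_{t\leq T}\|u(t)\|_H^2+\E\int_0^T\|u(t)\|_{H^1}^2\,\dif t\leq C\big(1+\E\|u_0\|_H^2\big).
\end{equation}
If $v$ is the solution with initial value $v_0$, then
\begin{equation}\label{comp}
\E\|(u(t)-v(t))^+\|_{L^1}\leq\E\|(u_0-v_0)^+\|_{L^1},\qquad t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
Propositions \ref{hom} and \ref{inhom} give uniqueness on any stochastic basis. Taking $\psi=1$ in \eqref{weak} shows that $\E\int(u-v)\,\dif x$ is constant in time. Adding this to \eqref{contr} gives \eqref{comp}.

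For existence, let $\Pi_n$ be the projection onto trigonometric polynomials of degree at most $n$. Let $B_n,\sigma_n$ be the mollifications of $B,\sigma$ in $\xi$ at scale $1/n$. Since $\cA$ is Lipschitz, the finite-dimensional system
\[
\dif u^n=\Pi_n\big[\DD\cA(u^n)-\diver B_n(u^n)\big]\dif t+\Pi_n\sigma_n(u^n)\,\dif W,\qquad u^n(0)=\Pi_nu_0,
\]
has locally Lipschitz coefficients of linear growth, and so it has a global solution. By (H0),
\[
2\big\langle B_n(u^n)-A(u^n)\nabla u^n,\nabla u^n\big\rangle+\|\sigma_n(u^n)\|_{L^2}^2\leq-\delta\|\nabla u^n\|_H^2+C\big(1+\|u^n\|_H^2\big).
\]
It\^o's formula and the inequalities of Burkholder and Gronwall give \eqref{energy} for $u^n$, uniformly in $n$. The equation then bounds $u^n$ in $L^2(\Omega;W^{1/4,2}(0,T;H^{-1}))$, and the laws of $u^n$ are tight on $X=L^2(0,T;H)$; see \cite[Lemma 2.1 and Theorem 2.1]{FG}. Moreover, if $y_n\to y$ in $X$, then (H0) and Vitali's theorem give
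\begin{equation}\label{conv}
\big(\cA(y_n),B_n(y_n),\sigma_n(y_n)\big)\to\big(\cA(y),B(y),\sigma(y)\big)\quad\text{in }L^2((0,T)\times\T^d).
\end{equation}

Take two subsequences $(n_k)$ and $(m_k)$, and regard $W$ as a continuous process in a Hilbert--Schmidt extension of $\ell^2$. By Skorokhod's theorem, after a further extraction, copies of $(u^{n_k},u^{m_k},u_0,W)$ converge almost surely to some $(\tilde u,\tilde v,\tilde u_0,\tilde W)$. Independence of the future increments of $W$ from the past of the quadruple is preserved in the limit. Thus $\tilde W$ is a Wiener process for the augmented filtration generated by the limit.

By \eqref{conv} the drift terms converge in the sense of distributions. The stochastic integrals converge in probability, since the integrands converge in $L^2$ in time and the Wiener processes converge uniformly \cite[Lemma 2.1]{DGT}. Hence $\tilde u$ and $\tilde v$ satisfy \eqref{weak} for a.e.\ $t$, and they lie in $\HH^1$ by lower semicontinuity. By \cite[Theorem 4.2.5]{PR} they have versions with continuous paths in $H$. These are solutions with the same data, so $\tilde u=\tilde v$.

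By the Gy\"ongy--Krylov lemma \cite[Lemma 1.1]{GK}, $u^n$ converges in probability in $X$ on the original stochastic basis. The same passage to the limit shows that the limit has a version which is a solution, and \eqref{energy} follows by lower semicontinuity.
\end{proof}

\section{Non-uniqueness}

The optimality of the condition on $\rho$ comes from the classical example for ordinary stochastic equations.

\begin{proposition}\label{girsanov}
Let $\rho$ be continuous, concave and increasing on $[0,1]$, with $\rho(0)=0$ and $\int_0^1\dif r/\rho<\infty$. There is a bounded $\sigma$ satisfying \eqref{yw} for which pathwise uniqueness fails in \eqref{eq}, for any $A(\xi)$ and $B(\xi)$.
\end{proposition}

\begin{proof}
Let $\sigma_1(\xi)=\rho(|\xi|\wedge1)^{1/2}$ and $\sigma_k=0$ for $k\geq2$. Then \eqref{yw} holds because $\rho$ is subadditive. As $\sigma_1^{-2}$ is locally integrable, a time change of Brownian motion gives a nonzero solution of $\dif X=\sigma_1(X)\,\dif\beta_1$, $X_0=0$, on a suitable basis \cite[Section 5.5]{KS}. Both $u(t,x)=X_t$ and $u=0$ solve \eqref{eq}.
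\end{proof}

We now show that the condition on $A$ in (H2) cannot be dropped. The first task is to find a compactly supported field $F=(F_1,F_2,F_3)$ on $\R\times\R^3$, with comparable components of equal sign, such that
\begin{equation}\label{lin}
L_1F_1+L_2F_2+L_3F_3=0,\qquad L_1=\partial_1^2-\partial_t,\quad L_2=\partial_2^2,\quad L_3=\partial_3^2 .
\end{equation}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, $\one=e_1+e_2+e_3$ and $L=L_1+L_2+L_3$. For every smooth $\varphi$, the field
\[
\cP_j\varphi=(L\varphi)e_j-(L_j\varphi)\one
\]
solves \eqref{lin}. Below, $D$ is the derivative in $(t,x)$, and $K^s$ is the closed $s$-neighbourhood of a set $K\subset\R^4$.

We fix some smooth periodic functions of $x$. Choose six disjoint closed lines $\Gamma_j^\pm\subset\T^3$, with $\Gamma_j^\pm$ parallel to $e_j$. Choose $c_0\in(0,\frac1{10})$ so that their $3c_0$-neighbourhoods are disjoint. Let $\psi_j^\pm\geq0$ have mean one, be independent of $x_j$, and be supported within distance $c_0$ of $\Gamma_j^\pm$. Solve
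\[
\Delta\Phi_j^\pm=\psi_j^\pm-1,\qquad\Delta\Xi_j^\pm=-2\nabla\Phi_j^\pm
\]
on $\T^3$. The solutions are again independent of $x_j$.

Near $\Gamma_i^\pm$, the coordinates $x_m$ with $m\neq i$ are well-defined real functions. Let $\Psi_j$ be smooth and equal to $\pm x_m^2$ within distance $2c_0$ of $\Gamma_i^\pm$, for some index $m\notin\{i,j\}$. Then $E=\sum_j\cP_j\Psi_j$ satisfies
\begin{equation}\label{E}
E=\pm2\one\quad\text{within distance $2c_0$ of $\Gamma_i^\pm$},\qquad i=1,2,3 .
\end{equation}

Given $N$, we say that a solution $F\in C_c^\infty(\R^4;\R^3)$ of \eqref{lin} and a compact set $K$ form a \emph{pair of type} $(h,\ell)$ if
\begin{itemize}
\item[(i)] at each point outside $K$, either $F=0$, or all $F_j\geq h$, or all $F_j\leq-h$;
\item[(ii)] $|D^kF|\leq Nh\ell^{-k}$ on $K^{7\ell}$ for $k=0,1,2$.
\end{itemize}

\begin{lemma}\label{step}
There is $N_0$ with the following property. For $N\geq N_0$ and $\gamma\in(\frac12,1)$ there are constants $C$ and $q>0$, with $q^\gamma\leq\frac13$, such that every pair $(F,K)$ of type $(h,\ell)$, $\ell\leq1$, gives rise to a pair $(F',K')$ of type $(qh,q^\gamma\ell)$ with
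\[
K'\subset K^{4\ell},\qquad F'=F\text{ outside }K^{6\ell},\qquad|D^kF'|\leq Ch\ell^{-k}\text{ on }K^{6\ell}\quad(k\leq2).
\]
\end{lemma}

\begin{proof}
We rescale to $h=\ell=1$. This replaces $\partial_t$ by $\ell\partial_t$ in $L_1$, which affects none of the bounds below. For a small $r>0$ define $q$ by $7q^\gamma=c_0r$. Since $\frac12<\gamma<1$, we have $r^2\ll q\ll r$ as $r\to0$. Until $r$ is fixed, $C$ may depend on $N$ but not on $r$.

\emph{The amplitudes.} For $i=1,2,3$, let $0\leq\chi_i\leq1$ be equal to $1$ on $K^{2i-1}$ and supported in $K^{2i}$, with derivatives of each order bounded by absolute constants. By (i), the common sign $s\in\{-1,0,1\}$ of the $F_j$ is locally constant outside $K$. So $\varsigma=(1-\chi_1)s$ is smooth. Let $\bar F$ be the mollification of $F$ with an even kernel supported in the ball of radius $r$. Put
\[
R_j=\chi_3(\bar F_j-2q\varsigma),\qquad c_j^\pm=\tfrac12(\varsigma\pm1)R_j+(N+1)\chi_1 .
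\]
We have $|R_j|\leq N+1$ everywhere, and $R_j=s|R_j|$ outside $K^1$. It follows that
\begin{equation}\label{amp}
c_j^+-c_j^-=R_j,\qquad c_j^\pm\geq0,\qquad c_j^\pm=0\text{ outside $K^2$ unless }s=\pm1 .
\end{equation}
By (ii), $|D^kc_j^\pm|\leq C\max\{1,r^{2-k}\}$ for $k\leq5$.

\emph{The perturbation.} From now on all periodic functions are evaluated at $x/r$. Define
\[
\varphi_j^\pm=r^2c_j^\pm\Phi_j^\pm+r^3\nabla c_j^\pm\cdot\Xi_j^\pm,\qquad
F'=F+\sum_j\cP_j\big(\varphi_j^+-\varphi_j^-+2qr^2\chi_2\Psi_j\big).
\]
Then $F'$ solves \eqref{lin} and equals $F$ outside $K^6$.

Write $f\approx g$ if $|D^k(f-g)|\leq Cr^{2-k}$ for $k=0,1,2$. In $L\varphi_j^\pm$ the terms of order $r$ cancel, by the choice of $\Xi_j^\pm$. In $L_j\varphi_j^\pm$ no derivative falls on the periodic factors. Hence
\[
L\varphi_j^\pm\approx c_j^\pm(\psi_j^\pm-1),\qquad L_j\varphi_j^\pm\approx0 .
\]
Also $\sum_j\cP_j(2qr^2\chi_2\Psi_j)\approx2q\chi_2E$ because $q\leq r$, and $\chi_3\bar F\approx\chi_3F$ by (ii). Altogether,
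\begin{equation}\label{new}
F_j'=(1-\chi_3)F_j+2q(\chi_3\varsigma+\chi_2E_j)+c_j^+\psi_j^+-c_j^-\psi_j^-+\mathrm{err}_j
\end{equation}
with $\mathrm{err}_j\approx0$. We now fix $r$ so small that $|D^k\mathrm{err}_j|\leq qr^{-k}$ for $k\leq2$. The asserted bound on $K^6$ follows from \eqref{new}.

\emph{The new set.} Let $K'$ consist of the points of $K^4$ at distance at least $c_0r$ from all the sets $\{c_j^\pm\psi_j^\pm\neq0\}$. Its open $c_0r$-neighbourhood lies in $K^5$, and there $F'=2q(\varsigma\one+\chi_2E)+\mathrm{err}$. On this neighbourhood, and so on its closure,
\[
|D^kF'|\leq N_0\,qr^{-k}\leq N_0\,q\,(q^\gamma)^{-k},\qquad k\leq2,
\]
with an absolute constant $N_0$. Since $c_0r=7q^\gamma$, this is (ii) for $(F',K')$.

It remains to verify (i) at a point $z\notin K'$. Suppose first that $z\notin K^4$, so that $\chi_1=\chi_2=0$ near $z$. If $s(z)=0$, then $F$ and all the potentials vanish near $z$, and $F'(z)=0$. If $s(z)=\pm1$, then \eqref{amp} and \eqref{new} give $\pm F_j'\geq1-\chi_3+2q\chi_3-q\geq q$.

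Suppose next that $z\in K^4$. Then $\chi_3(z)=1$, and $z$ is within $c_0r$ of a point $z'$ where, say, $c_i^+\psi_i^+\neq0$. At $z$ all $\psi_j^-$ vanish, and $E=2\one$ by \eqref{E}. Thus
\[
F_j'(z)\geq2q\big(\varsigma(z)+2\chi_2(z)\big)-q .
\]
If $z\in K^3$, then $\chi_2(z)=1$. Otherwise $z'\notin K^2$, so $s(z')=1$ by \eqref{amp}, and hence $\varsigma(z)=1$. In both cases $F_j'(z)\geq q$ for all $j$. The other sign is treated in the same way.
\end{proof}

\begin{proposition}\label{wild}
Let $\gamma\in(\frac12,1)$. Every open ball of $\R^4$ contains the support of a nonzero distributional solution $F\in C_c^1(\R^4;\R^3)$ of \eqref{lin} with the following properties, where $w=F_1$. The field $F$ vanishes on $\{w=0\}$. On $\{w\neq0\}$ it is smooth, and for a constant $C_1$
\begin{equation}\label{bounds}
C_1^{-1}\leq F_j/w\leq C_1,\qquad|D^kF|\leq C_1|w|^{1-k\gamma}\quad(k=1,2).
\end{equation}
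\end{proposition}

\begin{proof}
Let $\zeta$ be a cutoff function supported in the given ball and equal to $1$ on a smaller open ball $\mathcal B$. Put $F^0=\sum_j\cP_j(\frac12\zeta x_{m(j)}^2)$ with $m(j)\neq j$, and $K_0=\supp\zeta\setminus\mathcal B$. Then $F^0=\one$ on $\mathcal B$. For $N$ large, $(F^0,K_0)$ is of type $(1,\ell_0)$ for every $\ell_0\leq1$. Choose $\ell_0$ so small that $K_0^{6\ell_0}$ lies in the given ball and misses the centre of $\mathcal B$.

Lemma \ref{step} produces pairs $(F^n,K_n)$ of type $(q^n,\ell_n)$, where $\ell_n=q^{n\gamma}\ell_0$. The compact sets $U_n=K_n^{6\ell_n}$ decrease. The difference $F^{n+1}-F^n$ is supported in $U_n$ and has $C^1$ norm at most $Cq^{n(1-\gamma)}$. So $F^n$ converges in $C^1$ to a solution $F$ of \eqref{lin}, which vanishes on $\bigcap_nU_n$.

Outside $U_0$ the field $F=F^0$ is locally equal to $0$ or $\one$, and it equals $\one$ at the centre of $\mathcal B$. Near a point of $U_n\setminus U_{n+1}$ we have $F=F^{n+1}$. At such a point either $F=0$, or the $F_j$ have a common sign and
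\[
q^{n+1}\leq|F_j|\leq Cq^n,\qquad|D^kF|\leq Cq^{n(1-k\gamma)}.
\]
This gives \eqref{bounds}.
\end{proof}

To reach the nonlinear equation, we realize $F$ as a local average of $\cA(v+w)-\cA(v)$, where $v$ oscillates in $x_1$.

\begin{theorem}\label{counter}
Let $d\geq3$ and $\alpha\in(0,1)$. There exist
\begin{itemize}
\item a map $A$, smooth on $\R\setminus\{0\}$, with values in the convex hull of three positive definite diagonal matrices, and
\item a bounded Borel flux $B$ with $|B(t,x,\xi)-B(t,x,\zeta)|\leq C|\xi-\zeta|^\alpha$,
\end{itemize}
such that \eqref{eq} with $\sigma=0$ and $u_0=0$ has two distinct Lipschitz solutions.
\end{theorem}

For $\alpha\geq\frac12$ these coefficients satisfy (H0) and all of (H2), except for collinearity at $\xi=0$.

\begin{proof}
It is enough to treat $d=3$, since further variables can be added as dummies. Let $\gamma=1-\alpha/2$, and take $F$ and $w=F_1$ from Proposition \ref{wild}, supported in $(0,T)\times(0,\frac12)^3$.

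\emph{The diffusion matrix.} Choose a closed triangle in $(0,\infty)^2$, with vertices $p_0,p_1,p_2$, whose interior contains $[C_1^{-1},C_1]^2$. Let $a=(a_2,a_3)$ be a smooth map from $(0,\infty)$ into this triangle with
\[
a(64\xi)=a(\xi),\qquad a=p_{\,i\bmod3}\ \text{ on }[4^i,3\cdot4^i],\quad i\in\mathbb Z .
\]
Put $a=p_0$ on $(-\infty,0]$ and $A=\operatorname{diag}(1,a_2,a_3)$.

\emph{The profile.} Let $M\in\R^3$ be such that $M_1\neq0$ and $m=(M_2,M_3)/M_1$ is interior to the triangle. Consider the curve
\[
\bar a(M_1,s)=\int_0^1a\big(|M_1|s+M_1s'\big)\,\dif s',\qquad s\in[2,128].
\]
It passes through $p_{\,i\bmod3}$ when $|M_1|s=2\cdot4^i$, and so it visits all three vertices. The function
\[
\R^2\ni\lambda\longmapsto\int_2^{128}e^{\lambda\cdot(\bar a(M_1,s)-m)}\,\dif s
\]
is therefore coercive, with positive definite Hessian. Its minimizer $\lambda(M)$ depends smoothly on $M$. Under the probability density on $[2,128]$ proportional to $e^{\lambda(M)\cdot\bar a(M_1,s)}$, the mean of $\bar a$ is $m$. Let $Q(M,\cdot):[0,1]\to[2,128]$ be the inverse of its distribution function. Then $Q$ is smooth, $Q(64M,\cdot)=Q(M,\cdot)$, and
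\begin{equation}\label{mean}
\int_0^1\bar a\big(M_1,Q(M,\tau)\big)\,\dif\tau=m .
\end{equation}

We run through this profile with a period comparable to $|M_1|$. For $\vartheta\in[0,1]$, let $\tau_\vartheta$ be the even $2$-periodic function with
\[
\tau_\vartheta(y)=y\ \text{ on }[0,1-\vartheta],\qquad \tau_\vartheta(y)=1-|2y-2+\vartheta|\ \text{ on }[1-\vartheta,1].
\]
It preserves Lebesgue measure on $[0,1]$, and $\tau_1(y)=\tau_0(2y)$. Fix a smooth $\vartheta:[\frac12,1]\to[0,1]$, equal to $1$ near $\frac12$ and to $0$ near $1$. For $2^{-n-1}\leq|M_1|\leq2^{-n}$, $n\in\mathbb Z$, put
\[
V(M,y)=|M_1|\,Q\big(M,\tau_{\vartheta(2^n|M_1|)}(2^ny)\big).
\]
The definitions for consecutive $n$ agree where they overlap. For $j=2,3$ let
\[
Z_j(M,y)=\cA_{jj}(V+M_1)-\cA_{jj}(V)-M_j,\qquad G_j(M,y)=\int_0^yZ_j(M,y')\,\dif y' .
\]
By \eqref{mean}, $Z_j(M,\cdot)$ has mean zero. So $G_j(M,\cdot)$, like $V(M,\cdot)$, has period $2^{1-n}$.

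The function $Z_j$ is continuous. It is smooth between finitely many break points per period, and these depend smoothly on $M$. Hence $G_j$ is $C^1$, and $\nabla_MG_j=\int_0^y\nabla_MZ_j$ is locally Lipschitz in $(M,y)$. Under $(M,y)\mapsto(64M,64y)$, the function $V$ is multiplied by $64$ and $G_j$ by $64^2$. By periodicity and compactness we obtain, uniformly for $m\in[C_1^{-1},C_1]^2$,
\begin{equation}\label{VG}
|V|+|\nabla_MG_j|\leq C|M_1|,\qquad|G_j|\leq C|M_1|^2,\qquad\operatorname{Lip}V+\operatorname{Lip}\nabla_MG_j\leq C,
\end{equation}
where $\operatorname{Lip}$ is the local Lipschitz constant in $(M,y)$.

\emph{The two solutions.} On the open set $\{w\neq0\}$ define
\[
v=V(F,x_1),\qquad g_j=G_j(F,x_1),\qquad Y_{ij}=\nabla_MG_j(F,x_1)\cdot\partial_iF,
\]
and extend these functions by zero. By \eqref{bounds} and \eqref{VG} they are continuous, and they are locally Lipschitz with bounded gradient on $\{w\neq0\}$. They are therefore Lipschitz on $\R^4$, and their derivatives vanish a.e.\ on $\{w=0\}$. For $j=2,3$ the derivative $\partial_j$ does not act on the argument $x_1$, so
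\[
|\partial_jY_{ij}|\leq C\big(|DF|^2+|w||D^2F|\big)\leq C|w|^{2-2\gamma}=C|w|^\alpha\qquad\text{a.e.\ on }\{w\neq0\}.
\]

Put $u=v+w$. Then $\cA_{11}(u)-\cA_{11}(v)=F_1$, and for $j=2,3$
\[
\cA_{jj}(u)-\cA_{jj}(v)=F_j+\partial_1g_j-Y_{1j},\qquad\partial_jg_j=Y_{jj}.
\]
Equation \eqref{lin} now becomes
\begin{equation}\label{diff}
\partial_tw+\diver J=\DD\big(\cA(u)-\cA(v)\big),\qquad J=\sum_{j=2,3}\big(\partial_jY_{jj}\,e_1-\partial_jY_{1j}\,e_j\big).
\end{equation}
We take a Borel version of $J$ with $|J|\leq C|w|^\alpha$ everywhere.

Regard all these functions as defined on $[0,T]\times\T^3$. Let $\chi(x)$ be smooth, with integral one and support in $(\frac12,1)^3$. Subtract $\chi(x)\int v(t,x')\,\dif x'$ from both $u$ and $v$. This leaves \eqref{diff} unchanged, and now $\partial_tv$ is bounded with zero spatial mean. Hence $B_0=A(v)\nabla v-\nabla\Delta^{-1}\partial_tv$ is bounded. Define
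\[
B(t,x,\xi)=B_0(t,x)+J(t,x)\min\Big\{1,\frac{|\xi-v(t,x)|}{|w(t,x)|}\Big\},
\]
with $B=B_0$ where $w=0$. This flux is bounded, and
\[
|B(t,x,\xi)-B(t,x,\zeta)|\leq C|w|^\alpha\min\{1,|\xi-\zeta|/|w|\}\leq C|\xi-\zeta|^\alpha .
\]
Since $B(v)=B_0$, the function $v$ solves \eqref{eq} with $\sigma=0$. Since $B(u)=B_0+J$, so does $u$, by \eqref{diff}. Both are Lipschitz and vanish near $t=0$, while $u-v=w\not\equiv0$.
\end{proof}

\end{document}
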